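\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}

\title[Hurwitz Vector Fields with Periodic Orbits: a Short Proof]{A short proof of the existence of Hurwitz polynomial vector fields in $\R^3$ with periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casta\~neda and Rebollo-Perdomo recently found a two-parameter family of polynomial vector fields in $\R^3$ which, for an open set of parameters, are Hurwitz and have exactly two periodic orbits, a saddle and an attractor. Their proof of the Hurwitz property uses computer algebra. We give a short proof of their theorem by hand. The Routh--Hurwitz inequalities hold term by term outside a fixed compact set, and to first order in the parameters inside it. As a complement, we obtain an explicit region of admissible parameters which contains their example.
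\end{abstract}

\maketitle

\section{Introduction}

A $C^1$ vector field $\F\colon\R^n\to\R^n$ is \textit{Hurwitz} if, at every point, all the eigenvalues of its Jacobian matrix have negative real part. The following statement goes back to Markus and Yamabe \cite{MY}.

\medskip
\begin{center}
\begin{minipage}{0.9\textwidth}
\textbf{The Markus--Yamabe Conjecture.}
If $\F$ is Hurwitz and $\F(\mathbf 0)=\mathbf 0$, then the origin is globally asymptotically stable for $\dot{\mathbf x}=\F(\mathbf x)$.
\end{minipage}
\end{center}
\medskip

It holds in the plane, by the work of Fe\ss ler \cite{Fessler}, Glutsyuk \cite{Glutsyuk} and Guti\'errez \cite{Gutierrez}, and it fails in every higher dimension \cite{CEGHM}.

\subsection{From the counterexamples to the periodic orbit problem}

The polynomial counterexample in $\R^3$ of Cima \textit{et al.} \cite{CEGHM} has an unbounded forward orbit. The analytic counterexample of Bernat and Llibre \cite{BL} has a periodic orbit, but it lives in $\R^4$. (Periodic orbits are always understood to be non-constant.) Gasull asked about the remaining case.

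\begin{problem}[{\cite[Problem 19]{Gasull}}]
Can a smooth Hurwitz vector field in $\R^3$ that vanishes at the origin have a periodic orbit?
\end{problem}

Casta\~neda and Rebollo-Perdomo \cite{CRP} showed that it can, even if it is polynomial. As they explain, this is contrary to an expectation of Meisters. Their paper contains the only earlier proof that we know of.

\subsection{Main result}

For parameters $\mu,e>0$, put
\[
\nu=\frac{\mu}{21},\qquad \rho=x^2+y^2,
\]
\[
u=\nu\,(21\rho^2-125\rho+400z^2+100),\qquad
\omega=1+e\Big(z+\frac{\rho}{10}\Big).
\]
Since $-u=\mu\big((\rho-5)(\frac{20}{21}-\rho)-\frac{400}{21}z^2\big)$, the family of \cite{CRP} is
\begin{equation}\label{field}
\F_{\mu,e}(x,y,z)=\Big(-ux-\omega y,\ -uy+\omega x,\ -z-\frac{\rho}{10}\Big).
\end{equation}
We give a new proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1]{CRP}}]\label{main}
There is a nonempty connected open set $U\subset(0,1/500)\times(0,1/6)$ such that, for all $(\mu,e)\in U$:
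\begin{enumerate}[label=\textup{(\roman*)}]
\item $\F_{\mu,e}$ is Hurwitz on $\R^3$;
\item the origin is its only singular point, and it is locally asymptotically stable;
\item its periodic orbits are precisely the two circles
\[
\gamma_1=\{\rho=1,\ z=-1/10\},\qquad \gamma_2=\{\rho=4,\ z=-2/5\}.
\]
Both are hyperbolic and have period $2\pi$. The orbit $\gamma_1$ is of saddle type, and $\gamma_2$ is locally asymptotically stable.
\end{enumerate}
\end{theorem}

The difficulty lies in (i), and above all in the last Routh--Hurwitz inequality. In \cite{CRP} this inequality is expanded as a polynomial and verified at $(\mu,e)=(1/1000,1/10)$ by a \textit{Maple} computation of discriminant sequences \cite{Yang}, which involves auxiliary polynomials of degree up to $60$. An estimate at infinity and a continuity argument then extend it to nearby parameters.

We leave the inequality unexpanded, and we take
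\begin{equation}\label{U}
U=\{(\mu,e)\mid e>0,\ e^2/30<\mu<\varepsilon e\}
\end{equation}
with $\varepsilon>0$ small. Each bound on $\mu$ has its own task. The lower bound makes the inequality evident outside a compact set $K$ that does not depend on the parameters. On $K$ the quantity to be estimated is $e\rho/5+O(\mu)$, and the upper bound makes it positive because $K$ misses the axis $\rho=0$.

The family \eqref{field}, the use of its rotational symmetry and of the Routh--Hurwitz criterion, and the treatment of the periodic orbits by a planar reduction and Bendixson's criterion are all due to \cite{CRP}. So is, in other notation, the formula for $c_0$ below. What is new here is the form \eqref{d} of the last Routh--Hurwitz quantity, the set $K$, and the choice \eqref{U}. No result of \cite{CRP} is assumed.

\subsection{Some consequences}

With a few more estimates, the same formulas show that one can take $\varepsilon=1/95$ in \eqref{U}, provided that $e<1/6$. This gives an explicit region containing $(1/1000,1/10)$, so the particular example of \cite{CRP} can also be checked by hand.

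\subsection{Structure of the paper}

Section~\ref{sec:main} derives Theorem~\ref{main} from three short lemmas, which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:explicit} treats the explicit region and is not needed for the theorem.

\section{Proof of Main Result}\label{sec:main}

We regard $u$ and $\omega$ as functions of $(\rho,z)\in[0,\infty)\times\R$, and we set
\begin{align*}
v&=u+2\rho\,u_\rho=\nu\,(105\rho^2-375\rho+400z^2+100), & \sigma&=u+v,\\
k&=\rho\,u_z/5=160\,\nu\rho z, & m&=e\rho/5.
\end{align*}
The first lemma describes the dynamics.

\begin{lemma}\label{dynamics}
If $0<\mu<1/12$ and $e>0$, then the origin is the only singular point of $\F_{\mu,e}$, and statement \textup{(iii)} of Theorem~\ref{main} holds.
\end{lemma}

By the Routh--Hurwitz criterion \cite[Chapter XV]{Gantmacher}, the roots of a real cubic $\lambda^3+c_2\lambda^2+c_1\lambda+c_0$ all have negative real part if and only if $c_2$, $c_0$ and $d:=c_2c_1-c_0$ are positive. The second lemma computes these three quantities, and the third one introduces the set $K$.

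\begin{lemma}\label{charpoly}
For the characteristic polynomial of $D\F_{\mu,e}(x,y,z)$ we have
\begin{gather}
c_2=1+\sigma,\qquad c_0=\omega^2+u(v-k),\label{c}\\
d=(1+\sigma)(\sigma+m\omega)+\sigma(uv+\omega^2)-k(1+v).\label{d}
\end{gather}
\end{lemma}

\begin{lemma}\label{compact}
The set $K=\{(\rho,z)\in[0,\infty)\times\R\mid \min(u,v)\le |k|\}$ is compact and independent of $(\mu,e)$, and $\rho>1/4$ on $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $U$ by \eqref{U}, where $0<\varepsilon\le 1/180$ will be fixed in Step~2. This set is the region between two graphs over the interval $0<e<30\varepsilon$, so it is nonempty, open and connected. On it $e<1/6$ and $\mu<e/180<1/500$. By Lemma~\ref{dynamics} it suffices to prove (i), since (i) implies the local asymptotic stability of the origin. Let $(\mu,e)\in U$. We show that $c_2$, $c_0$ and $d$ are positive everywhere.

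\medskip
\textbf{Step 1: outside $K$.} Here $u>|k|$ and $v>|k|$, so $c_2>0$ and $c_0>0$ by \eqref{c}. Since $e^2/5<6\mu<160\nu$,
\[
m\omega\ \ge\ -\frac{e^2}{5}\,\rho|z|\ \ge\ -|k|.
\]
In \eqref{d} the middle term is positive and $0<1+v<1+\sigma$. Hence
\[
d\ >\ (1+\sigma)(\sigma-|k|)-|k|(1+\sigma)\ =\ (1+\sigma)(u+v-2|k|)\ >\ 0.
\]

\medskip
\textbf{Step 2: on $K$.} As $\rho$ and $z$ are bounded on $K$, and $e^2<30\mu$, we have
\[
u,\,v,\,k=O(\mu),\qquad \omega=1+O(e),\qquad
m\omega=\frac{e\rho}{5}+O(e^2)=\frac{e\rho}{5}+O(\mu),
\]
with absolute implied constants. Substitute this into \eqref{c} and \eqref{d}, and use $\mu<e<1$ and $\rho>1/4$. We obtain an absolute constant $C>0$, independent of $\varepsilon$, such that on $K$
\[
c_2\ge 1-Ce,\qquad c_0\ge 1-Ce,\qquad d\ge \frac{e}{20}-C\mu .
\]
Fix $\varepsilon\le\min\{1/180,\,1/(30C)\}$. Then $Ce<1$ and $C\mu<e/30$, so all three quantities are positive.
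\end{proof}

\section{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{dynamics}]
The $z$-axis is invariant and $\dot z=-z$ on it. So it contains no periodic orbit, and no singular point other than the origin. Off the axis, in cylindrical coordinates with $\rho=r^2$, the system is
\[
\dot r=-ru,\qquad \dot z=-z-\frac{r^2}{10},\qquad \dot\theta=\omega .
\]
The first two equations form a planar system on the half-plane $r>0$, with Jacobian matrix
\[
M=\begin{pmatrix}-v&-ru_z\\ -r/5&-1\end{pmatrix},
\qquad \operatorname{tr}M=-(1+v),\qquad \det M=v-k.
\]
On the curve $z=-\rho/10$ we have $\omega=1$ and $u=25\nu(\rho-1)(\rho-4)$. Therefore $\F_{\mu,e}$ has no singular point off the axis, and the planar system has exactly two equilibria. They correspond to $\gamma_1$ and $\gamma_2$, which are thus periodic orbits of period $2\pi$.

Minimizing the quadratic $v$ gives $v>-235\nu>-1$, so $\operatorname{tr}M<0$ everywhere. By Bendixson's criterion \cite[Section 3.9]{Perko}, a $C^1$ planar vector field with negative divergence on a simply connected open set has no periodic orbit there. Hence every periodic orbit of $\F_{\mu,e}$ projects to a planar equilibrium, and so equals $\gamma_1$ or $\gamma_2$.

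Along $\gamma_i$ the variational equation is block triangular, with constant diagonal blocks $M$ and $0$. The nontrivial Floquet multipliers are therefore the eigenvalues of $\exp(2\pi M)$. On $\gamma_1$ we have $\det M=-150\nu<0$, so $\gamma_1$ is a hyperbolic saddle. On $\gamma_2$ we have $\det M=600\nu>0$ and $\operatorname{tr}M<0$, so $\gamma_2$ is hyperbolic and locally asymptotically stable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{charpoly}]
The field commutes with rotations about the $z$-axis, so $D\F_{\mu,e}(x,y,z)$ is conjugate to
\[
J=D\F_{\mu,e}(r,0,z)=
\begin{pmatrix}
-v&-\omega&-ru_z\\
\omega+m&-u&er\\
-r/5&0&-1
\end{pmatrix},\qquad r=\sqrt\rho .
\]
Expanding along the last row,
\[
\det(\lambda I-J)=(\lambda+1)\big((\lambda+u)(\lambda+v)+\omega^2+m\omega\big)-m\omega-k(\lambda+u).
\]
With $N=uv+\omega^2$, the coefficients are
\[
c_2=1+\sigma,\qquad c_1=(\sigma+m\omega)+N-k,\qquad c_0=N-ku.
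\]
This gives \eqref{c}. It also gives $d=(1+\sigma)(\sigma+m\omega)+\sigma N-k(1+\sigma-u)$, which is \eqref{d}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compact}]
We have
\begin{equation}\label{squares}
\begin{aligned}
(u-|k|)/\nu&=(5\rho^2-125\rho+100)+16(\rho-5|z|)^2,\\
(v-|k|)/\nu&=(89\rho^2-375\rho+100)+16(\rho-5|z|)^2.
\end{aligned}
\end{equation}
The right-hand sides are free of parameters, and $K$ is the closed set where at least one of them is nonpositive. Both are positive if $\rho\le1/4$ or $\rho\ge25$, and both tend to $+\infty$ as $(\rho,z)\to\infty$.
\end{proof}

\section{An Explicit Region}\label{sec:explicit}

The proof of Theorem~\ref{main} is complete. In this supplement we replace Step~2 by explicit estimates, in order to reach the point $(\mu,e)=(1/1000,1/10)$ studied in \cite{CRP}.

\begin{proposition}\label{explicit}
Statements \textup{(i)--(iii)} of Theorem~\ref{main} hold whenever $0<e<1/6$ and $e^2/30<\mu<e/95$.
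\end{proposition}

\begin{proof}
Lemma~\ref{dynamics} applies, and Step~1 used only $e^2<30\mu$. So it is enough to check that $c_2,c_0,d>0$ on $K$. The hypotheses give $\nu<1/11970$ and $m\ge399\nu\rho$. Minimizing quadratics in $\rho$, we get
\[
u>-87\nu>-0.01,\qquad v-|k|>-296\nu>-0.025,
\]
\[
\sigma=\nu(126\rho^2-500\rho+800z^2+200)>\nu(800z^2-297)>-0.025.
\]
In particular $c_2>0$. On $K$, \eqref{squares} gives $\rho<25$ and $\big|\rho-5|z|\big|<7$. Hence $|z|<6.4$ and $z+\rho/10>-4$, from which $u<3$, $v-k<10$ and $\omega>1/3$. It follows that $c_0>1/9-1/10>0$. Now write \eqref{d} as
\[
d=\sigma\big((1+u)(1+v)+\omega^2\big)+(1+\sigma)m\omega-k(1+v).
\]

\smallskip
\textbf{Case $\sigma\ge0$.} If $z\le0$, then $d\ge(1+\sigma)m\omega>0$. If $z>0$, then $\omega>1$. Using $1+u>1/2$ and $1+\sigma>(1+v)/2$, and then $800z^2-320\rho z\ge-32\rho^2$, we find
\[
\frac{2d}{1+v}\ \ge\ \sigma+m-2k\ \ge\ \nu(94\rho^2-101\rho+200)\ >\ 0.
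\]

\smallskip
\textbf{Case $\sigma<0$.} Here $\rho<4$ and $|z|<2/3$, so $8/9<\omega<6/5$ and $1+\omega^2<2.04\,\omega$. Also $(1+u)(1+v)\le(1+\sigma/2)^2<1$ and $v=\sigma-u<0.01$. Finally $k\le\omega|k|$, because $k>0$ forces $\omega>1$. Together with $1600z^2-160\rho|z|\ge-4\rho^2$, these bounds give
\begin{align*}
d/\omega&\ \ge\ 2.04\,\sigma+0.97\,m-1.01\,|k|\ \ge\ 1.02\,(2\sigma+0.95\,m-|k|)\\
&\ \ge\ 1.02\,\nu\,(248\rho^2-621\rho+400).
\end{align*}
The last quadratic is positive, since $621^2=385641<396800=4\cdot248\cdot400$.
\end{proof}

\section*{Statement on the use of generative artificial intelligence}

This note, including its proofs, was written by an AI language model. No computer algebra system was used.

\begin{thebibliography}{99}

\bibitem{BL} J. Bernat and J. Llibre, \textit{Counterexample to Kalman and Markus--Yamabe conjectures in dimension larger than 3}, Dynam. Contin. Discrete Impuls. Systems \textbf{2} (1996), 337--379.

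\bibitem{CRP} \'A. Casta\~neda and S. Rebollo-Perdomo, \textit{A family of Hurwitz polynomial vector fields in $\R^3$ having non-constant periodic orbits}, arXiv:2610.09176 (2026).

\bibitem{CEGHM} A. Cima, A. van den Essen, A. Gasull, E. Hubbers and F. Ma\~nosas, \textit{A polynomial counterexample to the Markus--Yamabe conjecture}, Adv. Math. \textbf{131} (1997), 453--457.

\bibitem{Fessler} R. Fe\ss ler, \textit{A proof of the two-dimensional Markus--Yamabe stability conjecture and a generalization}, Ann. Polon. Math. \textbf{62} (1995), 45--74.

\bibitem{Gantmacher} F. R. Gantmacher, \textit{The Theory of Matrices}, Vol.~2, Chelsea, New York, 1959.

\bibitem{Gasull} A. Gasull, \textit{Some open problems in low dimensional dynamical systems}, SeMA J. \textbf{78} (2021), 233--269.

\bibitem{Glutsyuk} A. A. Glutsyuk, \textit{Asymptotic stability of linearizations of a planar vector field with a singular point implies global stability}, Funct. Anal. Appl. \textbf{29} (1995), 238--247.

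\bibitem{Gutierrez} C. Guti\'errez, \textit{A solution to the bidimensional global asymptotic stability conjecture}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 627--671.

\bibitem{MY} L. Markus and H. Yamabe, \textit{Global stability criteria for differential systems}, Osaka Math. J. \textbf{12} (1960), 305--317.

\bibitem{Perko} L. Perko, \textit{Differential Equations and Dynamical Systems}, 3rd ed., Springer, New York, 2001.

\bibitem{Yang} L. Yang, \textit{Recent advances on determining the number of real roots of parametric polynomials}, J. Symbolic Comput. \textbf{28} (1999), 225--242.

\end{thebibliography}

\end{document}
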